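\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[The Kanade-Russell monomials and symmetric polynomials]
{A short proof of the spanning theorem for the Kanade-Russell monomials via symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GEE}{\mathfrak{g}}
\newcommand{\GE}{\widetilde{\mathfrak{g}}}
\newcommand{\GA}{\mathfrak{a}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\PR}{\mathsf{pr}}
\newcommand{\NO}[1]{{:}\,#1\,{:}}

\begin{document}

\begin{abstract}
Tsuchioka proved that the $Z$-monomials indexed by the Kanade-Russell partitions
span the vacuum spaces of the level 3 standard modules of type $D^{(3)}_4$.
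We give a short proof.
A nonzero linear form on a vacuum space yields a symmetric polynomial with one divisibility property,
and this property forces the leading exponent to be a Kanade-Russell partition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Rogers-Ramanujan identities}
The sum sides of the Rogers-Ramanujan identities count partitions whose parts differ by at least two.
Lepowsky-Milne~\cite{LM} found the product sides in the characters of the level 3 standard modules of type $A^{(1)}_1$.
Lepowsky-Wilson~\cite{LW} then explained the sum sides: these partitions index monomials in the $Z$-operators
that form bases of the vacuum spaces of the modules.
This paper concerns the corresponding picture for type $D^{(3)}_4$.

\subsection{The Kanade-Russell identities modulo 9}
For $a\in\{1,2,3\}$, let $\KR_a$ be the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$, $n\geq 0$,
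whose parts are at least $a$ and which satisfy the following two conditions.
\begin{enumerate}
\item[(D1)] $\lambda_j-\lambda_{j+2}\geq 3$ for $1\leq j\leq n-2$.
\item[(D2)] If $1\leq j<n$ and $\lambda_j-\lambda_{j+1}\leq 1$, then $\lambda_j+\lambda_{j+1}\in 3\ZZ$.
\end{enumerate}
Write $|\lambda|$ for the sum of the parts. Kanade-Russell~\cite{KR} conjectured that
\begin{equation}\label{eq:KR}
\sum_{\lambda\in\KR_a}q^{|\lambda|}
=\prod_{\substack{i\geq 1\\ i\equiv\pm 2^{a-1},\,\pm3\ (\mathrm{mod}\ 9)}}\frac{1}{1-q^i}.
\end{equation}
These identities were recently proven by Xia~\cite{Xia} and, independently, by Mizuno~\cite{Miz}.

\subsection{The main result}
Put $\Lambda^{(1)}=\Lambda_0+\Lambda_1$, $\Lambda^{(2)}=3\Lambda_0$ and $\Lambda^{(3)}=\Lambda_2$.
These are the dominant integral weights of level 3 in type $D^{(3)}_4$.
We write $\Omega_V$ for the vacuum space of a standard module $V$ with respect to the principal Heisenberg subalgebra,
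and $\Z_j$ for the $Z$-operators attached to the simple root $\beta_1$ of $D_4$ (see \S\ref{sec:Z}).
Our purpose is to give a simpler proof of the following theorem.

\begin{Thm}[{Tsuchioka~\cite[Theorem 1.3]{Tsu}}]\label{main}
Let $a\in\{1,2,3\}$, and let $w$ be a highest weight vector of $V=V(\Lambda^{(a)})$. Then $\Omega_V$ is spanned by
\[
\{\Z_{-\lambda_1}\cdots\Z_{-\lambda_n}w\mid(\lambda_1,\dots,\lambda_n)\in\KR_a\}.
\]
\end{Thm}

By Lepowsky's numerator formula, the character of $\Omega_V$ is the right-hand side of \eqref{eq:KR}
(see~\cite[Proposition 8.4]{LW} and~\cite[\S4]{Tsu}). Hence we recover the following.

\begin{Cor}[{\cite[Corollary 1.4]{Tsu}}]\label{cor}
Each coefficient of the left-hand side of \eqref{eq:KR} is at least the corresponding coefficient of the right-hand side.
\end{Cor}

Mizuno's proof of \eqref{eq:KR} takes Corollary \ref{cor} as an input.
The identity \eqref{eq:KR} in turn shows that the monomials in Theorem \ref{main} form a basis.
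We use neither \eqref{eq:KR} nor the character formula to prove Theorem \ref{main}.

Here is the idea. Let $\omega$ be a primitive 12th root of unity.
To a nonzero homogeneous linear form $\psi$ on $\Omega_V$ we attach a symmetric polynomial $P(z_1,\dots,z_n)$
whose leading exponent $\lambda$ satisfies $\psi(\Z_{-\lambda_1}\cdots\Z_{-\lambda_n}w)\neq 0$.
If $n\geq 2$, this polynomial has the property
\begin{equation}\label{eq:wheel}
P(\omega z,\omega^{-1}z,z_3,\dots,z_n)\in\CC[z^3,z_3,\dots,z_n]\cdot\prod_{k=3}^{n}(z+z_k)(z^2+z_k^2).
\end{equation}
Condition (D1) holds because the factors $(z+z_k)(z^2+z_k^2)$ have degree three.
Condition (D2) holds because the cofactor is a polynomial in $z^3$.

\subsection{Earlier work}
The only earlier proof of Theorem \ref{main} that we know of is the one in~\cite{Tsu}.
It derives four generalized (anti)commutation relations from eight Fourier expansions,
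and then six rewriting rules for monomials.
Three of the rules are cubic and arise from overlaps, and all six depend on showing
that certain explicit elements of $\mathbb{Q}(\omega)$ are nonzero.
Below, Proposition \ref{two} takes the place of the four relations,
and the two degree arguments of \S\ref{sec:D1} and \S\ref{sec:D2} take the place of the six rules.
No structure constants, Fourier expansions or overlaps are computed.

Several ingredients are due to others.
The realization in a triple tensor product, the product formula \eqref{eq:prod},
the special values of its terms and their symmetry of order three all appear in~\cite[\S3]{Tsu}.
They follow the work of Tamba-Xie~\cite{TX} on $A^{(2)}_2$ (see also Capparelli~\cite{Cap}).
We rederive what we need in \S\ref{sec:two}.
Working modulo shorter monomials goes back to~\cite{LW}, and clearing poles to make products of vertex operators symmetric
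is standard (see, e.g.,~\cite{MP}).
Describing a dual space by symmetric polynomials is the method of Feigin-Stoyanovsky~\cite{FS}.
The vanishing contained in \eqref{eq:wheel} is a wheel condition of the kind that is related to difference conditions
in~\cite{FJMM,FJMMT}, and the condition on $z^3$ resembles the restriction on quasi-particles of charge two
found by Butorac-Ko\v{z}i\'c-Primc~\cite{BKP} for $A^{(2)}_2$.
Our contribution is the normalizing series $G$ of \S\ref{sec:summary}, the resulting property \eqref{eq:wheel},
and the deduction of (D1) and (D2) from it.

\medskip

\noindent{\bf Organization of the paper.}
In \S\ref{sec:Z} we fix notation and state the general results that we quote.
In \S\ref{sec:two} we study the product of two $Z$-operators.
The proof of Theorem \ref{main} is in \S\ref{sec:proof}.

\section{The $Z$-operators}\label{sec:Z}
Our conventions are those of~\cite{Tsu}, with $z=\zeta^{-1}$ as the formal variable.

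\subsection{The principal automorphism}\label{sec:nu}
Let $\Phi$ be the root system of type $D_4$, with roots of squared length 2 and simple roots $\beta_1,\dots,\beta_4$,
where $\beta_2$ is the trivalent node.
The twisted Coxeter automorphism is $\nu=\sigma_1\sigma_2\sigma'$,
where $\sigma_i$ is the reflection in $\beta_i$ and $\sigma'$ is the diagram automorphism
$\beta_1\mapsto\beta_3\mapsto\beta_4\mapsto\beta_1$.
Put $\beta=\beta_1$ and $\kappa_p=\langle\nu^p\beta,\beta\rangle$. In the basis of simple roots we have
\[
\begin{array}{c|ccccccc}
p&0&1&2&3&4&5&6\\ \hline
\nu^p\beta&1000&1110&1111&1211&0111&0101&-1000\\
\kappa_p&2&1&1&0&-1&-1&-2
\end{array}
\]
and $\kappa_{-p}=\kappa_p$. The first four vectors form a basis, and the table shows that
\begin{equation}\label{eq:nu}
\nu^2+\nu^{-2}=1,\qquad \nu^6=-1.
\end{equation}
So the eigenvalues of $\nu$ are the primitive 12th roots of unity, and the 24 roots form two $\nu$-orbits of size 12.
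The root $\beta'=\beta+\nu^5\beta=\beta_1+\beta_2+\beta_4$ does not occur in the table up to sign,
so $\beta$ and $\beta'$ represent the two orbits.

Let $\GEE=\GA\oplus\bigoplus_{\gamma\in\Phi}\CC x_\gamma$ be the simple Lie algebra of type $D_4$, where $\GA=\CC\Phi$.
As in~\cite{Fig}, the root vectors are normalized so that $\nu$ extends to a principal automorphism of $\GEE$ with $\nu x_\gamma=x_{\nu\gamma}$.
Let $\PR_j=\frac1{12}\sum_{p=0}^{11}\omega^{-pj}\nu^p$ be the projection onto the $\omega^j$-eigenspace.
The affine Lie algebra of type $D^{(3)}_4$ is
\[
\GE=\bigoplus_{j\in\ZZ}\PR_j(\GEE)\otimes t^j\oplus\CC c\oplus\CC d,\quad
[x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}+\frac{i\delta_{i+j,0}}{12}\langle x,y\rangle c.
\]
Its Chevalley generators $e_i$ and $f_i$ ($i=0,1,2$) have $t$-degree $1$ and $-1$.
They are labeled so that the Cartan matrix $(\alpha_j(h_i))$ has rows $(2,-1,0)$, $(-1,2,-3)$, $(0,-1,2)$.
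All modules are graded so that $x\otimes t^{-j}$ raises the degree by $j$.

\subsection{The Lepowsky-Wilson operators}
For $\gamma\in\GA$, put $\gamma(j)=\PR_j(\gamma)\otimes t^j$.
These elements and $c$ span the principal Heisenberg subalgebra, and
\begin{equation}\label{eq:heis}
[\beta(i),\beta(j)]=\frac{i\delta_{i+j,0}}{144}\sum_{p=0}^{11}\kappa_p\omega^{-pi}\,c.
\end{equation}
The vacuum space $\Omega_V$ consists of the vectors of $V$ killed by all $\gamma(j)$ with $j>0$.
For $\gamma\in\Phi$, define on a sum of standard modules of level 3
\begin{gather*}
X(\gamma,z)=\sum_{j\in\ZZ}(\PR_j(x_\gamma)\otimes t^j)z^{-j},\qquad
E^{\pm}(\gamma,z,k)=\exp\Big(12\sum_{\pm j>0}\frac{\gamma(j)}{kj}z^{-j}\Big),\\
Z(\gamma,z)=\sum_{j\in\ZZ}Z_j(\gamma)z^{-j}=E^-(\gamma,z,3)X(\gamma,z)E^+(\gamma,z,3).
\end{gather*}
Note that $Z_j(\nu^p\gamma)=\omega^{pj}Z_j(\gamma)$. We write $\Z(z)=Z(\beta,z)$ and $\Z_j=Z_j(\beta)$.

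We quote three results from the general theory.
\begin{enumerate}
\item[(S1)] An integrable highest weight module is irreducible~\cite[Corollary 10.4]{Kac}.
\item[(S2)] For a standard module $V$ of level 3, the space $\Omega_V$ is the smallest subspace that contains a highest weight vector
and is stable under all $Z_j(\gamma)$ with $j\in\ZZ$, $\gamma\in\Phi$~\cite[Theorem 7.1]{LW}.
\item[(S3)] On the basic representation $V(\Lambda_0)$, we have
$X(\gamma,z)=\frac1{12}E^-(-\gamma,z,1)E^+(-\gamma,z,1)$ for $\gamma\in\Phi$ (\cite{KKLW}, \cite[Theorem 9.7]{Fig}).
\end{enumerate}

\subsection{The level 3 modules}\label{sec:W}
Put $W=V(\Lambda_0)^{\otimes 3}$. Let $v_0$ be a highest weight vector of $V(\Lambda_0)$, and put $v_1=f_0v_0$, $v_2=f_1v_1$.
Then $e_0v_1=v_0$ and $e_1v_2=v_1$, and all other $e_iv_k$ vanish. Hence the nonzero tensors
\[
(v_0\wedge v_1)\otimes v_0,\qquad v_0\otimes v_0\otimes v_0,\qquad v_0\wedge v_1\wedge v_2
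\]
are killed by every $e_i$. Their weights $3\Lambda_0-\alpha_0$, $3\Lambda_0$, $3\Lambda_0-2\alpha_0-\alpha_1$
agree with $\Lambda^{(1)},\Lambda^{(2)},\Lambda^{(3)}$ on $h_0,h_1,h_2$.
By (S1), we may regard $V=V(\Lambda^{(a)})$ as a submodule of $W$, after a harmless shift of the grading.

\begin{Lem}\label{init}
If $j<a$, then $\Z_{-j}w\in\CC w$.
\end{Lem}

\begin{proof}
This is clear for $j\leq 0$. For $0<j<a$, the component of $V$ of degree $\deg w+j$ is spanned by a single vector:
$f_0w$ if $a=2$, and $f_2w$ or $f_1f_2w$ if $a=3$.
It contains $\beta(-1)^jw$, which is not killed by $\beta(1)$ because $[\beta(1),\beta(-1)]$ is a nonzero multiple of $c$.
So this component meets $\Omega_V$ trivially, and $\Z_{-j}w=0$.
\end{proof}

\section{The two-point relation}\label{sec:two}

\subsection{Summary}\label{sec:summary}
Consider the symmetric quadratic forms $\theta_p=(z_1-\omega^pz_2)(z_1-\omega^{-p}z_2)$.
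In particular, $\theta_0=(z_1-z_2)^2$ and $\theta_6=(z_1+z_2)^2$.
We define two power series in $x=z_2/z_1$ with constant term 1 by
\[
F(x)=\prod_{p=0}^{11}(1-\omega^px)^{\kappa_p}=\frac{\theta_0\theta_1\theta_2}{\theta_4\theta_5\theta_6},
\qquad
G(x)=F(x)^{1/3}\,\frac{\theta_5}{\theta_0}.
\]
A linear form on $W$ is called \emph{homogeneous} if it vanishes on all but at most one graded component.

\begin{Prop}\label{two}
Let $u\in W$, and let $\psi$ be a homogeneous linear form on $W$ such that $\psi(u)=0$ and $\psi(\Z(z)u)=0$. Then
\[
S(z_1,z_2)=G(z_2/z_1)\,\psi(\Z(z_1)\Z(z_2)u)
\]
is a symmetric Laurent polynomial, and $S(\omega z,\omega^{-1}z)\in\CC[z^{3},z^{-3}]$.
\end{Prop}

\begin{Lem}\label{cubic}
We have $G(\omega x)G(\omega^{-1}x)\in(1+x)(1+x^2)\,\CC[[x^3]]$.
\end{Lem}

They are proven in \S\ref{sec:pftwo} and \S\ref{sec:pfcubic}.

\subsection{A product formula}
For $s=1,2,3$, let $\beta^{[s]}(j)$ denote $\beta(j)$ acting on the $s$-th factor of $W$.
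Thus $\beta(j)$ acts on $W$ as $\sum_s\beta^{[s]}(j)$. Put
\[
\varphi_s(z)=12\sum_{j\neq 0}\Big(\beta^{[s]}(-j)-\frac13\beta(-j)\Big)\frac{z^j}{j}.
\]
Replacing $\beta$ by $\nu^p\beta$ changes $\varphi_s(z)$ into $\varphi_s(\omega^{-p}z)$. So the definition and \eqref{eq:nu} give
\begin{equation}\label{eq:lin}
\varphi_1+\varphi_2+\varphi_3=0,\quad
\varphi_s(\omega^2z)+\varphi_s(\omega^{-2}z)=\varphi_s(z),\quad
\varphi_s(-z)=-\varphi_s(z).
\end{equation}
For a sum $A$ of such series, put $\NO{e^A}=e^{A^-}e^{A^+}$,
where $A^-$ collects the terms that raise the degree and $A^+$ those that lower it.
By (S3), applied to each factor of $W$,
\begin{equation}\label{eq:free}
12\,\Z(z)=\sum_{s}\NO{e^{\varphi_s(z)}},\qquad
12\,Z(\beta',z)=\sum_s\NO{e^{\varphi_s(z)+\varphi_s(\omega^{-5}z)}}.
\end{equation}
By \eqref{eq:heis}, we have $[\varphi_r^+(z_1),\varphi_s^-(z_2)]=(\delta_{rs}-\frac13)\log F(z_2/z_1)$.
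Therefore
\begin{equation}\label{eq:prod}
144\,F(z_2/z_1)^{1/3}\,\Z(z_1)\Z(z_2)
=F(z_2/z_1)\sum_s\NO{e^{\varphi_s(z_1)+\varphi_s(z_2)}}+\sum_{r\neq s}\NO{e^{\varphi_r(z_1)+\varphi_s(z_2)}}.
\end{equation}
For $u\in W$ and a homogeneous linear form $\psi$, we put
\[
I(z_1,z_2)=\sum_s\psi\big(\NO{e^{\varphi_s(z_1)+\varphi_s(z_2)}}u\big),\qquad
J(z_1,z_2)=\sum_{r\neq s}\psi\big(\NO{e^{\varphi_r(z_1)+\varphi_s(z_2)}}u\big).
\]
Both are symmetric, and both are Laurent polynomials thanks to the normal ordering.

\subsection{A proof of Proposition \ref{two}}\label{sec:pftwo}
Multiplying \eqref{eq:prod} by $\theta_5/\theta_0$, we get
\begin{equation}\label{eq:S}
144\,S=\theta_1\theta_2\,\frac{I}{\theta_4\theta_6}+\theta_5\,\frac{J}{\theta_0},
\end{equation}
where the fractions are expanded in $z_2/z_1$. By \eqref{eq:lin} and \eqref{eq:free},
\begin{align*}
I(\omega^2z,\omega^{-2}z)&=12\,\psi(\Z(z)u)=0, & I(z,-z)&=3\,\psi(u)=0,\\
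J(z,z)&=24\,\psi(\Z(-z)u)=0, & \frac{\partial I}{\partial z_1}(z,-z)&=\sum_s\psi(\varphi_s'(z)u)=0.
\end{align*}
Since $I$ and $J$ are symmetric, the left column shows that $\theta_4$ divides $I$ and $\theta_0$ divides $J$.
The right column shows that $\theta_6$ divides $I$.
So $S$ is a symmetric Laurent polynomial by \eqref{eq:S}.

At $(z_1,z_2)=(\omega z,\omega^{-1}z)$, the form $\theta_2$ vanishes and $\theta_0\theta_4\theta_6$ does not.
Hence $S(\omega z,\omega^{-1}z)$ is a constant multiple of $J(\omega z,\omega^{-1}z)$.
For $\{r,s,k\}=\{1,2,3\}$, the relations \eqref{eq:lin} give
\[
\varphi_r(\omega^5z)+\varphi_s(\omega^3z)
=-\varphi_r(\omega^{-1}z)+\varphi_s(\omega z)-\varphi_s(\omega^{-1}z)
=\varphi_s(\omega z)+\varphi_k(\omega^{-1}z).
\]
Thus the substitution $z\mapsto\omega^4z$ permutes the six terms of $J(\omega z,\omega^{-1}z)$ by $(r,s)\mapsto(s,k)$.
Their sum therefore involves only powers of $z^3$. \qed

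\subsection{A proof of Lemma \ref{cubic}}\label{sec:pfcubic}
Each series in the table has the form $\prod_{p=0}^{11}(1-\omega^px)^{\epsilon_p/3}$, and we list the integers $\epsilon_p$.
\[
\begin{array}{c|rrrrrrrrrrrr}
p&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
G(x)&-4&1&1&0&-1&2&-2&2&-1&0&1&1\\
G(\omega x)G(\omega^{-1}x)&2&-3&1&0&2&-3&4&-3&2&0&1&-3\\
(1+x)(1+x^2)&0&0&0&3&0&0&3&0&0&3&0&0
\end{array}
\]
The difference of the last two rows is $(2,-3,1,-3)$ repeated three times.
So the quotient of these two series is invariant under $x\mapsto\omega^4x$. \qed

\section{A proof of Theorem \ref{main}}\label{sec:proof}
Fix $a$, and regard $V=V(\Lambda^{(a)})$ as a submodule of $W$ as in \S\ref{sec:W}.

\subsection{An elimination of the second orbit}\label{sec:elim}
Let $U\subseteq\Omega_V$ be the span of all $\Z_{j_1}\cdots\Z_{j_n}w$ with $n\geq 0$ and $j_1,\dots,j_n\in\ZZ$.
We claim that $U=\Omega_V$.

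Take $u\in U$ and a homogeneous linear form $\psi$ that vanishes on $U$.
Then \eqref{eq:prod} gives $\theta_0\theta_1\theta_2I=-\theta_4\theta_5\theta_6J$.
Setting $(z_1,z_2)=(z,\omega^{-5}z)$, we find $I(z,\omega^{-5}z)=0$, which says $\psi(Z(\beta',z)u)=0$ by \eqref{eq:free}.
As $U$ is graded, it follows that $U$ is stable under all $Z_j(\beta')$.
The orbits of $\beta$ and $\beta'$ exhaust $\Phi$, so the claim follows from (S2).

\subsection{A synopsis}
The monomials in Theorem \ref{main} are homogeneous vectors.
So it suffices to take a homogeneous linear form $\psi$ that does not vanish on $\Omega_V$,
and to find $\lambda\in\KR_a$ with $\psi(\Z_{-\lambda_1}\cdots\Z_{-\lambda_n}w)\neq 0$.
If $\psi(w)\neq0$, the empty partition will do.
Otherwise, by \S\ref{sec:elim}, there is a least $n\geq 1$ such that
\[
C=\psi(\Z(z_1)\cdots\Z(z_n)w)=\sum_{\mu\in\ZZ^n}\psi(\Z_{-\mu_1}\cdots\Z_{-\mu_n}w)\,z^\mu
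\]
is nonzero, where $z^\mu=z_1^{\mu_1}\cdots z_n^{\mu_n}$.
The exponents that occur in $C$ all have the same sum $N$, and they satisfy $\mu_k+\dots+\mu_n\geq 0$ for every $k$.
In other words,
\[
C\in z_1^N\,\CC[[z_2/z_1,\dots,z_n/z_{n-1}]].
\]
Each $G(z_k/z_i)$ with $i<k$ is a unit in this power series ring. We can therefore define a nonzero series,
homogeneous of degree $N$, by
\[
P=C\prod_{1\leq i<k\leq n}G(z_k/z_i).
\]
We order exponents lexicographically, and call the largest exponent occurring in a nonzero polynomial its leading exponent.
The following four statements are proven in \S\ref{sec:P1}--\S\ref{sec:D2}.
\begin{enumerate}
\item[(P1)] $P$ is a symmetric polynomial divisible by $(z_1\cdots z_n)^a$.
\item[(P2)] If $n\geq 2$, then $P$ satisfies \eqref{eq:wheel}.
\item[(P3)] The leading exponent $\lambda$ of $P$ satisfies (D1).
\item[(P4)] The leading exponent $\lambda$ of $P$ satisfies (D2).
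\end{enumerate}

They imply the theorem. By (P1), $\lambda$ is a partition with $n$ parts, each at least $a$.
So $\lambda\in\KR_a$ by (P3) and (P4).
Now $C=P\prod_{i<k}G(z_k/z_i)^{-1}$, and multiplication by $z_k/z_i$ with $i<k$ strictly lowers an exponent.
Hence $z^\lambda$ has the same coefficient in $C$ as in $P$, and $\psi(\Z_{-\lambda_1}\cdots\Z_{-\lambda_n}w)\neq0$.

\subsection{A proof of (P1)}\label{sec:P1}
For $1\leq j<n$, write $P=C_jH_j$, where $C_j=G(z_{j+1}/z_j)\,C$ and $H_j$ is the product of the other factors $G(z_k/z_i)$.
Expand $C_j$ and $H_j$ in the variables other than $z_j,z_{j+1}$.
The coefficients of $H_j$ are symmetric Laurent polynomials in $z_j,z_{j+1}$.
So are those of $C_j$, by Proposition \ref{two} applied to the vector $\Z_{-\mu_{j+2}}\cdots\Z_{-\mu_n}w$
and the linear form $\psi\circ\Z_{-\mu_1}\cdots\Z_{-\mu_{j-1}}$.
The hypotheses of the proposition hold because $\psi$ kills all monomials of length less than $n$.

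Fixing the exponents of the other variables amounts to fixing the non-negative exponents of the ratios $z_k/z_{k-1}$ with $k\neq j+1$.
So each coefficient of $P$ is a finite sum of products of these Laurent polynomials.
Thus $P$ is invariant under every adjacent transposition, and hence symmetric.

By Lemma \ref{init} and the minimality of $n$, the exponent of $z_n$ is at least $a$ in every term of $C$.
The same is true of $P$, since no factor $G(z_k/z_i)$ contains a negative power of $z_n$.
By symmetry it is true of every variable. Being homogeneous, $P$ is then a polynomial. \qed

\subsection{A proof of (P2)}
Put
\[
\widetilde P(z)=P(\omega z,\omega^{-1}z,z_3,\dots,z_n),\qquad D(z)=\prod_{k=3}^n(z+z_k)(z^2+z_k^2).
\]
By \S\ref{sec:P1}, we may substitute $(z_1,z_2)=(\omega z,\omega^{-1}z)$ in both factors of $P=C_1H_1$.
By Proposition \ref{two}, $C_1$ becomes a series in which $z$ occurs only through powers of $z^3$.
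By Lemma \ref{cubic}, $H_1$ becomes
\[
\prod_{k=3}^nG(\omega^{-1}z_k/z)G(\omega z_k/z)\prod_{3\leq i<k\leq n}G(z_k/z_i),
\]
which is $D(z)$ times a series of the same kind.
So $\widetilde P(z)/D(z)$ is invariant under $z\mapsto\omega^4z$, that is,
\[
\widetilde P(z)D(\omega^4z)=\widetilde P(\omega^4z)D(z).
\]
The linear factors of $D(z)$ are $z_k-\omega^pz$ with $p=3,6,9$, and those of $D(\omega^4z)$ have $p=7,10,1$.
These two polynomials are coprime, so $D$ divides $\widetilde P$.
The quotient is invariant under $z\mapsto\omega^4z$, so it is a polynomial in $z^3,z_3,\dots,z_n$. \qed

\subsection{A proof of (P3)}\label{sec:D1}
Suppose that $\lambda_j-\lambda_{j+2}\leq 2$.
Let $T(z_j,z_{j+1},z_{j+2})$ be the coefficient of $\prod_{k\neq j,j+1,j+2}z_k^{\lambda_k}$ in $P$.
It is a homogeneous symmetric polynomial with leading exponent $(\lambda_j,\lambda_{j+1},\lambda_{j+2})$.
By \eqref{eq:wheel} and the symmetry of $P$, the cubic $(z+y)(z^2+y^2)$ divides $T(\omega z,\omega^{-1}z,y)$.

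Let $b_1\geq b_2\geq b_3$ be the exponents in a monomial of $T$.
Either $b_1=\lambda_j$ and $b_2\leq\lambda_{j+1}$, or $b_2\leq b_1\leq\lambda_j-1$.
In both cases $b_1+b_2\leq\lambda_j+\lambda_{j+1}$, because $2\lambda_j-2\leq\lambda_j+\lambda_{j+1}$.
So $b_3\geq\lambda_{j+2}$ by homogeneity. It follows that
\[
T(y_1,y_2,y_3)=(y_1y_2y_3)^{\lambda_{j+2}}\,T_0(y_1,y_2,y_3),
\]
where $T_0$ is a nonzero symmetric polynomial of degree at most 2 in each variable.

Now $T_0(\omega z,\omega^{-1}z,y)$ has degree at most 2 in $y$ and is divisible by the cubic, so it is zero.
By symmetry, $T_0$ vanishes whenever one variable is $\omega^2$ times another.
As a polynomial in $y_3$, it then has the four roots $\omega^{\pm2}y_1,\omega^{\pm2}y_2$.
Hence $T_0=0$, a contradiction. \qed

\subsection{A proof of (P4)}\label{sec:D2}
Suppose that $\lambda_j-\lambda_{j+1}\leq1$.
Let $Q$ be obtained from $P$ by the substitution $(z_j,z_{j+1})=(\omega z,\omega^{-1}z)$,
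and order its variables as $z_1,\dots,z_{j-1},z,z_{j+2},\dots,z_n$.
A monomial with exponent $\mu$ becomes a multiple of the monomial with exponent
\[
\overline\mu=(\mu_1,\dots,\mu_{j-1},\mu_j+\mu_{j+1},\mu_{j+2},\dots,\mu_n).
\]
We claim that $\overline\lambda$ is the leading exponent of $Q$.

Let $\mu$ occur in $P$, with $\mu_j\geq\mu_{j+1}$ and $\overline\mu\geq\overline\lambda$.
Since $\mu\leq\lambda$, the first $j-1$ entries of $\mu$ and $\lambda$ agree.
Next, $\mu_j+\mu_{j+1}\geq\lambda_j+\lambda_{j+1}\geq2\lambda_j-1$ gives $\mu_j\geq\lambda_j$.
Using $\mu\leq\lambda$ again, we get in turn $\mu_j=\lambda_j$, $\mu_{j+1}=\lambda_{j+1}$ and $\mu=\lambda$.
As $P$ is symmetric, only $z^\lambda$ and its image under $z_j\leftrightarrow z_{j+1}$
contribute to exponents $\geq\overline\lambda$ in $Q$.
Their total contribution is the leading coefficient of $P$ multiplied by $1$ if $\lambda_j=\lambda_{j+1}$,
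and by $\omega+\omega^{-1}\neq0$ otherwise. This proves the claim.

By \eqref{eq:wheel} and symmetry, $Q$ is the product of the cubics $(z+z_k)(z^2+z_k^2)$, $k\neq j,j+1$,
and a polynomial in which $z$ occurs only through $z^3$.
The leading monomial of each cubic is $z^3$ or $z_k^3$, and leading monomials are multiplicative.
So the exponent of $z$ in the leading monomial of $Q$, which is $\lambda_j+\lambda_{j+1}$, is divisible by 3.
This proves (P4), and completes the proof of Theorem \ref{main}. \qed

\end{document}
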